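\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,esint,enumitem,hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Stability of the HLS inequality under many bubbles]{Stability of the Hardy--Littlewood--Sobolev inequality under arbitrarily many bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<n/2$ and $p=\frac{n+2s}{n-2s}$. We determine how far a nonnegative function $u\in\dot H^s(\R^n)$ can be from the sums of Talenti bubbles, in terms of its energy and of $\Gamma=\|(-\Delta)^su-u^p\|_{\dot H^{-s}}$. If the energy is at most $\nu+\frac12$ times that of a bubble and $\eps=\min\{1,\sqrt\nu\,\Gamma\}$, then there are bubbles $U_i$ with
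\[
\Big\|u-\sum_iU_i\Big\|_{\dot H^s}\le C(n,s)\sqrt\nu
\begin{cases}
\eps&\text{if }2s<n<6s,\\
\eps(1+|\log\eps|)^{1/2}&\text{if }n=6s,\\
\eps^{p/2}&\text{if }n>6s.
\end{cases}
\]
No closeness to bubbles is assumed. The bound is optimal, up to a factor depending only on $n$ and $s$, for every $\nu\ge2$ and every size of $\Gamma$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $n\ge1$, $0<s<n/2$ and $p=\frac{n+2s}{n-2s}$. In its Sobolev form, the Hardy--Littlewood--Sobolev (HLS) inequality reads
\begin{equation}\label{HLS}
S\|u\|_{L^{p+1}}\le\|u\|_{\dot H^s}=\|(-\Delta)^{s/2}u\|_{L^2}.
\end{equation}
Lieb \cite{Lieb} computed the best constant $S$ and proved that the extremizers are the multiples of the Talenti bubbles
\[
U[z,\lambda](x)=c_{n,s}\Big(\frac{\lambda}{1+\lambda^2|x-z|^2}\Big)^{\frac{n-2s}2},\qquad z\in\R^n,\ \lambda>0.
\]
We fix $c_{n,s}$ so that $(-\Delta)^sU=U^p$. Then $\|U\|_{\dot H^s}^2=\int U^{p+1}=S^{n/s}$. The following rigidity theorem is proved in \cite{CLO} and \cite[Theorems 1.1 and 1.2]{Li}.

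\begin{theorem}[Chen--Li--Ou, Li]\label{liouville}
A nonnegative $u\in L^{p+1}_{\rm loc}(\R^n)$ that solves the integral equation $u=(-\Delta)^{-s}(u^p)$ is either zero or a bubble.
\end{theorem}

The corresponding stability problem concerns functions with small deficit
\[
\Gamma(u)=\|(-\Delta)^su-|u|^{p-1}u\|_{\dot H^{-s}}.
\]
Sums of bubbles $U_i=U[z_i,\lambda_i]$ are examples, if the interactions
\[
q_{ij}=\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\lambda_i\lambda_j|z_i-z_j|^2\Big)^{-\frac{n-2s}2}
\]
are small enough. A family is called $\delta$-interacting if $q_{ij}\le\delta$ for all $i\ne j$. By the work of Struwe \cite{St} for $s=1$ and G\'erard \cite{Ge} for general $s$, every \emph{bounded} sequence of nonnegative functions with vanishing deficit approaches the set of sums of bubbles.

For $s=1$, the sharp rate of this approach was found by Ciraolo, Figalli and Maggi \cite{CFM} for one bubble. For several bubbles it is due to Figalli and Glaudo \cite{FG} if $n\le5$ and to Deng, Sun and Wei \cite{DSW} if $n\ge6$. Aryan \cite{Ar} treated $0<s<1$. The whole range of $s$ was covered by De Nitti and K\"onig \cite{DK} for one bubble (see also \cite{CLT}) and by Chen, Kim and Wei \cite{CKW} in general. To state the outcome, put $\zeta(t)=1$ for $t\ge1$ and
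\[
\zeta(t)=\begin{cases}
t&\text{if }2s<n<6s,\\
t(1+|\log t|)^{1/2}&\text{if }n=6s,\\
t^{p/2}&\text{if }n>6s,
\end{cases}\qquad 0\le t\le1.
\]
The three cases are $p>2$, $p=2$ and $p<2$. The function $\zeta$ is nondecreasing, and $\zeta(t)/t$ is nonincreasing.

\begin{theorem}[Aryan, Chen--Kim--Wei]\label{known}
For every $\nu\ge1$ there are $\delta=\delta(n,s,\nu)>0$ and $C=C(n,s,\nu)$ with the following property. If $\|u-\sum_{i=1}^\nu\tilde U_i\|_{\dot H^s}\le\delta$ for a $\delta$-interacting family $(\tilde U_i)$, then $\|u-\sum_{i=1}^\nu U_i\|_{\dot H^s}\le C\zeta(\Gamma(u))$ for some bubbles $U_i$.
\end{theorem}

For fixed $\nu\ge2$ the function $\zeta$ cannot be improved \cite{CKW}. However, $\delta$ and $C$ come from compactness arguments with $\nu$ fixed, and to our knowledge no bound on their dependence on $\nu$ has been given. In particular these results do not say how small the deficit of a function of large energy must be before bubbles appear. One expects some loss, because the equation has singular solutions of infinite energy, such as the Delaunay solutions \cite{DPGW}. Our main theorem answers this question.

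\begin{theorem}\label{main}
Let $n\ge1$ and $0<s<n/2$. There is $C=C(n,s)$ such that the following holds for every $\nu\ge1$. Let $u\in\dot H^s(\R^n)$ satisfy
\begin{equation}\label{hyp}
\|u\|_{\dot H^s}^2\le\big(\nu+\tfrac12\big)S^{n/s},\qquad\int_{\R^n}u_-^{p+1}\le\tfrac12S^{n/s}.
\end{equation}
Then there are $N\ge0$ and bubbles $U_1,\dots,U_N$ such that
\begin{equation}\label{mainest}
\Big\|u-\sum_{i=1}^NU_i\Big\|_{\dot H^s}\le C\sqrt\nu\,\zeta\big(\sqrt\nu\,\Gamma(u)\big),
\end{equation}
and moreover
\begin{equation}\label{extra}
\max_i\sum_{j\ne i}q_{ij}\le C\sqrt\nu\,\Gamma(u),\qquad\Big|\|u\|_{\dot H^s}^2-NS^{n/s}\Big|\le C\nu^{3/2}\Gamma(u).
\end{equation}
\end{theorem}

The second condition in \eqref{hyp} holds for all $u\ge0$. The factor $\frac12$ in it could be any number below $1$, but not $1$, as $u=-U$ shows. For $\nu=1$ the proof gives the known linear bound. For all other $\nu$, estimate \eqref{mainest} is optimal in the whole range of the deficit.

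\begin{theorem}\label{sharp}
There is $c=c(n,s)>0$ such that for every $\nu\ge2$ and $\Gamma_0>0$ some positive function $u$ satisfies \eqref{hyp}, $\Gamma(u)\le\Gamma_0$, and
\[
\|u-\tilde\sigma\|_{\dot H^s}\ge c\sqrt\nu\,\zeta\big(\sqrt\nu\,\Gamma_0\big)
\]
for every finite sum of bubbles $\tilde\sigma$.
\end{theorem}

So for nonnegative functions of large energy, the distance to sums of bubbles is forced to be $o(\|u\|_{\dot H^s})$ exactly when $\|u\|_{\dot H^s}\Gamma(u)=o(1)$. In the setting of Theorem \ref{known} we obtain the following.

\begin{corollary}\label{local}
In Theorem \ref{known} one can take $\delta=\delta(n,s)$ independent of $\nu$, and the conclusion can be replaced by \eqref{mainest} with $N=\nu$. In particular one can take
\[
C(n,s,\nu)=C(n,s)\begin{cases}\nu&\text{if }n\le6s,\\ \nu^{(p+2)/4}&\text{if }n>6s.\end{cases}
\]
This growth in $\nu$ is optimal, however small $\delta(n,s,\nu)$ is chosen.
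\end{corollary}

These results appear to be new also for $s=1$. We do not use Theorem \ref{known}, so we also obtain another proof of it. Our constants are not explicit in $n$ and $s$.

\subsection{Proof Sketch and Challenges}
In \cite{FG,DSW,Ar,CKW} the interactions are bounded by testing the equation near one bubble at a time. Each test has an error that is small compared with the interactions, but there are $\nu$ such errors, and for large $\nu$ their sum is too big. Besides, we do not know at the outset that $u$ is made of bubbles, and in general $u-\sum U_i$ is not small in $\dot H^s$. We proceed in four steps.

Step (i). We prove that for $u\ge0$ with small deficit, and a constant $K=K(n,s)$,
\[
\iint_{\min\{u(x),u(y)\}>K|x-y|^{-(n-2s)/2}}\frac{u(x)^pu(y)^p}{|x-y|^{n-2s}}\,dx\,dy\lesssim\sqrt\nu\,\Gamma(u).
\]
This two-point inequality is the main new ingredient. It comes from an exact identity. We cut the level sets of $u^p$ into parallel segments, dilate each segment about its own midpoint, and average over the direction. Up to a global stretching, this deformation is Brock's continuous Steiner symmetrization \cite{Br}. The effect of such symmetrizations on Riesz energies was used to prove radial symmetry in \cite{CHVY}, and a quantitative version for singular solutions of the critical $p$-Laplace equation appears in \cite{Ya}.

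Step (ii). The two-point inequality excludes singular blow-up limits. Hence at every location and scale $u$ looks like one bubble or like zero. This identifies the bubbles $U_i$, and the same inequality bounds their interactions.

Step (iii). We estimate $(\sum U_i)^p-\sum U_i^p$ in $\dot H^{-s}$ by showing that $N$ bubbles form only $O(N)$ necks. The three regimes of $\zeta$ arise here.

Step (iv). We invert the linearized operator uniformly in $N$. Smallness is measured in a Morrey norm, which suffices by the Fefferman--Phong inequality \cite{Fe}. No weighted pointwise estimate of the remainder is needed.

The examples for Theorem \ref{sharp} are bubble towers, related to those in \cite{ADGW,DPGW}, whose neck sizes vary slowly. A Pohozaev identity lets us spread the deficit evenly over the bubbles.

\subsection{Notation}
Put $\alpha=\frac{n-2s}2$, so that $n=(p+1)\alpha$ and $2s=(p-1)\alpha$, and put $\cS=S^{n/s}$. The symbols $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $\dot H^s$. The operator $I=(-\Delta)^{-s}$ is convolution with $\gamma_{n,s}|x|^{-2\alpha}$, and $\Gamma(u)=\|u-I(|u|^{p-1}u)\|$. Implicit constants depend only on $n$ and $s$. We write $o(1)$ for a quantity that tends to zero with the parameter $\eps$ below, uniformly in everything else, including the number of bubbles.

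We index bubbles by points $a=(z,t)$ of hyperbolic space $\HH=\R^n\times(0,\infty)$, with distance $d$, and set $a_0=(0,1)$. For $b=(z',t')$ let
\[
U_a=U[z,1/t],\qquad q(a,b)=\Big(\frac{tt'}{t^2+t'^2+|z-z'|^2}\Big)^\alpha=(2\cosh d(a,b))^{-\alpha}.
\]
We use the standard estimates
\begin{equation}\label{basic}
U_a\le e^{\alpha d(a,b)}U_b,\qquad\ip{U_a}{U_b}=\int U_a^pU_b\approx q(a,b).
\end{equation}
M\"obius maps act on functions preserving the norms in \eqref{HLS} and the deficit, and they act on bubbles through the isometries of $\HH$. Let $Z_a^1,\dots,Z_a^{n+1}$ be the partial derivatives of $U_a$ in $a$, multiplied by $t$. Then $|Z_a^m|\lesssim U_a$. Bubbles are nondegenerate \cite[Appendix A]{CKW}: the solutions $\phi\in\dot H^s$ of $\phi=I(pU_a^{p-1}\phi)$ are exactly the linear combinations of the $Z_a^m$.

Finally let
\[
\|f\|_a=\Big(\int|f|^pU_a\Big)^{1/p},\qquad\|f\|_*=\sup_{a\in\HH}\|f\|_a.
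\]
The norm $\|\cdot\|_*$ is M\"obius invariant. A dyadic decomposition and H\"older's inequality give
\begin{equation}\label{morrey}
\|f\|_*^p\approx\sup_{x,r}r^{-\alpha}\int_{B(x,r)}|f|^p,\qquad|\ip f{U_a}|\lesssim\|f\|_a\lesssim\|f\|_{L^{p+1}}\lesssim\|f\|.
\end{equation}

\section{The Stability Estimate}
We begin by stating three results and deducing Theorem \ref{main} from them. Their proofs occupy the rest of the section.

\begin{lemma}\label{FP}
\begin{enumerate}
\item If $\|u-I(u_+^p)\|\le1$, then $\|u_+\|_*\lesssim1$.
\item For all $f$ and all $\phi,\psi\in\dot H^s$ we have $\int|f|^{p-1}|\phi\psi|\lesssim\|f\|_*^{p-1}\|\phi\|\|\psi\|$.
\end{enumerate}
\end{lemma}

The other two results concern functions with
\begin{equation}\label{H}
u\ge0,\qquad\|u\|^2\le2\nu\cS,\qquad\sqrt\nu\,\Gamma(u)\le\eps,
\end{equation}
where $\nu\ge1$ and $0<\eps\le\eps_0(n,s)$. Given $a_i=(z_i,t_i)\in\HH$, $1\le i\le N$, we write $U_i=U_{a_i}$, $Z_i^m=Z_{a_i}^m$, $q_{ij}=q(a_i,a_j)$ and
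\[
\sigma=\sum_iU_i,\qquad E=\sigma^p-\sum_iU_i^p\ge0.
\]
We let $i(a)$ be the index of a point $a_i$ nearest to $a$. If $N=0$, then $U_{i(a)}$ means $0$.

\begin{proposition}\label{bubbles}
If \eqref{H} holds, there are $a_1,\dots,a_N$ with $0\le N\lesssim\nu$ such that, for all $i$, $m$ and $a\in\HH$:
\begin{enumerate}
\item $\ip u{Z_i^m}=0$ and $\|u\|_*+\|\sigma\|_*\lesssim1$;
\item $\sum_{j\ne i}q_{ij}\lesssim\eps$ and $\sum_{j\ne i(a)}q(a,a_j)\lesssim\eps^{1/2}$;
\item $\|u-U_{i(a)}\|_a+\|\sigma-U_{i(a)}\|_a=o(1)$;
\item $\|E\|_{\dot H^{-s}}\lesssim\sqrt N\,\zeta(\eps)$ and $\int\sigma^{p+1}=N\cS+O(N\eps)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{linear}
In the setting of Proposition \ref{bubbles}, let $V=p\int_0^1((1-\theta)\sigma+\theta u)^{p-1}d\theta$. Then every $\phi\in\dot H^s$ satisfies
\[
\|\phi\|^2\lesssim\|\phi-I(V\phi)\|^2+\sum_{i,m}\ip\phi{Z_i^m}^2.
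\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Gamma=\Gamma(u)$. If $\sqrt\nu\,\Gamma$ exceeds a given positive constant, all the claims hold with $N=0$. So we assume that it is small.

Step 1. We reduce to \eqref{H}. Let $g=u-I(|u|^{p-1}u)$. Then $u_-\le I(u_-^p)+|g|$, and \eqref{HLS}, its dual and \eqref{hyp} give
\[
\|u_-\|_{L^{p+1}}\le S^{-2}\|u_-\|_{L^{p+1}}^p+S^{-1}\Gamma\le2^{-2s/n}\|u_-\|_{L^{p+1}}+S^{-1}\Gamma.
\]
(Compare the treatment of the negative part in \cite{CLT}.) If $\Gamma=0$, then $u\ge0$ and Theorem \ref{liouville} applies. Otherwise, $v=I(u_+^p)\ge0$ satisfies $\|u-v\|\lesssim\Gamma$. By Lemma \ref{FP}, $\|u_+\|_*+\|v\|_*\lesssim1$ and
\[
\Gamma(v)=\|u_+^p-v^p\|_{\dot H^{-s}}\lesssim\|u-v\|\lesssim\Gamma.
\]
Also $|\|v\|^2-\|u\|^2|\lesssim\sqrt\nu\,\Gamma$. We may therefore replace $u$ by $v$ and assume \eqref{H}, with $\eps$ a constant multiple of the original $\sqrt\nu\,\Gamma$.

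Step 2. Take $\sigma$ from Proposition \ref{bubbles} and let $\rho=u-\sigma$. Since $V\rho=u^p-\sigma^p$,
\[
\rho-I(V\rho)=IE+(u-I(u^p)),\qquad\ip\rho{Z_i^m}=-\sum_{j\ne i}\ip{U_j}{Z_i^m}=O(\eps).
\]
Proposition \ref{linear} gives
\[
\|\rho\|\lesssim\sqrt N\,\zeta(\eps)+\eps+\sqrt N\,\eps\lesssim\sqrt\nu\,\zeta(\eps).
\]
This is \eqref{mainest}. The first bound in \eqref{extra} is part of Proposition \ref{bubbles}.

Step 3. Let $J(f)=\frac12\|f\|^2-\frac1{p+1}\int|f|^{p+1}$. Testing the equation with $u$ gives $J(u)=\frac sn\|u\|^2+O(\eps)$. Proposition \ref{bubbles} gives $J(\sigma)=\frac snN\cS+O(N\eps)$. By Taylor's formula and Lemma \ref{FP},
\[
|J(\sigma)-J(u)|\lesssim\Gamma(u)\|\rho\|+\|\rho\|^2\lesssim\nu\eps.
\]
This proves the second bound in \eqref{extra}. If $\nu=1$, that bound forces $N\le1$. Then $E=0$ and $\ip\rho{Z_i^m}=0$, so $\|\rho\|\lesssim\Gamma$.
\end{proof}

\begin{proof}[Proof of the estimate in Corollary \ref{local}]
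Let $\tilde U_i=U_{\tilde a_i}$ and $\tilde\sigma=\sum\tilde U_i$. If $\sqrt\nu\,\zeta(\sqrt\nu\,\Gamma(u))\ge\delta$, we take $U_i=\tilde U_i$. Otherwise $\sqrt\nu\,\Gamma(u)<\delta$. As $\|u_-\|_{L^{p+1}}\lesssim\delta$, Lemma \ref{FP}(i) gives $\ip{\tilde\sigma}{\tilde U_i}\lesssim1$ for each $i$, and so $\|u\|^2\lesssim\nu$. Theorem \ref{main}, with a multiple of $\nu$ in place of $\nu$, yields a sum $\sigma$ of $N$ bubbles satisfying \eqref{mainest}. Thus $\|\sigma-\tilde\sigma\|\lesssim\delta$. By construction, Proposition \ref{bubbles}(ii) holds for $\sigma$ with $\eps\lesssim\delta$.

It remains to see that $N=\nu$. Since $\ip\sigma{\tilde U_l}\ge\cS-C\delta$, Proposition \ref{bubbles}(ii) shows that $\tilde a_l$ is within a bounded distance of $a_{i(\tilde a_l)}$. The map $l\mapsto i(\tilde a_l)$ is injective because the $\tilde a_l$ are far apart. If it missed an index $j$, then \eqref{basic} would give $\ip{\tilde\sigma}{U_j}\lesssim\sum_{i\ne j}q_{ij}\lesssim\delta$, whereas $\ip\sigma{U_j}\ge\cS$. This is impossible for small $\delta$.
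\end{proof}

\subsection{Morrey Estimates}
Fix an orthonormal basis of compactly supported wavelets of class $C^r$ with $r>s$. We index it by the dyadic cubes $Q$, each counted $2^n-1$ times, and write $\ell_Q$ for the side length. After renormalization the wavelets $\psi_Q$ form a Riesz basis of $\dot H^s$ \cite[Chapters 3 and 6]{Me}:
\[
\Big\|\sum_Qc_Q\psi_Q\Big\|^2\approx\sum_Qc_Q^2,\qquad|\psi_Q|\lesssim\ell_Q^{-\alpha}\one_{Q^*}.
\]
Here $Q^*$ is a closed ball concentric with $Q$, whose radius is a fixed multiple of $\ell_Q$. Put $m_Q(f)=\ell_Q^{-\alpha}\int_{Q^*}|f|^p\lesssim\|f\|_*^p$. Since $\sum_Q\ell_Q^{-2\alpha}\one_{Q^*}(x)\one_{Q^*}(y)\lesssim|x-y|^{-2\alpha}$, we have
\begin{equation}\label{wolff}
\sum_Qm_Q(f)\ell_Q^{-\alpha}\one_{Q^*}\lesssim I(|f|^p)\ \text{ everywhere},\qquad\sum_Qm_Q(f)^2\lesssim\|I(|f|^p)\|^2.
\end{equation}
We need a localized form of the Fefferman--Phong inequality.

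\begin{lemma}\label{FPloc}
Let $\theta=\min\{\frac12,1-\frac1p\}$ and $\|f\|_*\lesssim1$. If $\phi=\sum c_Q\psi_Q$ and $m_Q(f)\le\eta$ whenever $c_Q\ne0$, then $\int|f|^{p-1}\phi^2\lesssim\eta^\theta\|\phi\|^2$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that the sum is finite. For $k\ge0$ let $\mathcal N_k(Q)$ consist of the $Q'$ with $\ell_{Q'}=2^{-k}\ell_Q$ and $Q'^*\cap Q^*\ne\emptyset$. Put $m_{QQ'}=m_{Q'}(f\one_{Q^*})\lesssim1$. H\"older's inequality gives $\int_{Q^*\cap Q'^*}|f|^{p-1}\lesssim\ell_{Q'}^{2\alpha}m_{QQ'}^{1-1/p}$. Hence
\[
\int|f|^{p-1}\phi^2\lesssim\sum_{k\ge0}2^{-k\alpha}\sum_Q|c_Q|\sum_{Q'\in\mathcal N_k(Q)}|c_{Q'}|\,m_{QQ'}^\theta.
\]
The set $\mathcal N_k(Q)$ has $O(2^{kn})$ elements, and the sum of $m_{QQ'}$ over it is $O(2^{k\alpha}m_Q(f))$. So for $c_Q\ne0$,
\[
\sum_{Q'\in\mathcal N_k(Q)}m_{QQ'}^{2\theta}\lesssim(2^{k\alpha}\eta)^{2\theta}2^{kn(1-2\theta)}=\eta^{2\theta}2^{k\alpha(p+1-2p\theta)}.
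\]
Each $Q'$ lies in $\mathcal N_k(Q)$ for boundedly many $Q$. By Cauchy--Schwarz, the $k$th term is $O(\eta^\theta2^{k\alpha(p-1-2p\theta)/2}\|\phi\|^2)$. Finally $p-1-2p\theta=-\min\{1,p-1\}<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{FP}]
For (i), note that
\[
\|u_+\|_a^p=\ip{I(u_+^p)}{U_a}\le\int u_+U_a^p+C\lesssim\|u_+\|_a+1.
\]
Part (ii) follows from Lemma \ref{FPloc} by homogeneity and Cauchy--Schwarz.
\end{proof}

\subsection{The Two-Point Inequality}
\begin{proposition}\label{twopoint}
There is $K=K(n,s)$ such that \eqref{H} implies
\begin{equation}\label{key}
\iint_{\min\{u(x),u(y)\}>K|x-y|^{-\alpha}}\frac{u(x)^pu(y)^p}{|x-y|^{2\alpha}}\,dx\,dy\lesssim\eps.
\end{equation}
\end{proposition}

We shall integrate the equation against a measure that need not belong to $\dot H^{-s}$. So we first modify $u$ in such a way that the error becomes a sum of $O(\nu)$ wavelets.

\begin{lemma}\label{reg}
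Assume \eqref{H}. There are a finite set $\mathcal B$ of cubes and a lower semicontinuous $w\ge0$, with $\|w-u\|\lesssim\Gamma(u)$ and $\|w\|_*\lesssim1$, such that everywhere
\[
w=I(w^p)+g,\qquad g=\sum_{Q\in\mathcal B}c_Q\psi_Q,\qquad\sum_{Q\in\mathcal B}|c_Q|\lesssim\eps.
\]
Moreover $w\gtrsim\ell_Q^{-\alpha}$ on $Q^*$ for every $Q\in\mathcal B$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(u)$. Let $\mathcal B=\{Q:m_Q(u)>\eta\}$, and let $P$ be the bounded projection that deletes the wavelet coefficients indexed by $\mathcal B$. Consider the map
\[
\phi\longmapsto P\big[I((u+\phi)_+^p)-u\big]
\]
on the ball $\|\phi\|\le C_1\Gamma$ in the range of $P$. Its value at $0$ is $O(\Gamma)$. By Lemmas \ref{FP} and \ref{FPloc}, its Lipschitz constant is $O(\eta^{\theta/2}+(C_1\Gamma)^{p-1})$. Fix $\eta$ small and $C_1$ large. For small $\eps_0$ we obtain a fixed point $\phi$.

Let $w=u+\phi$, $v=I(w_+^p)$ and $g=w-v$. Then $Pg=0$ and $\|g\|\lesssim\Gamma$. By \eqref{wolff}, $\#\mathcal B\lesssim\nu$. Thus $g$ has the stated form and $\sum|c_Q|\lesssim\sqrt\nu\,\Gamma$. For $Q\in\mathcal B$ we have $m_Q(w_+)\ge\eta/2$, so \eqref{wolff} gives
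\[
v\gtrsim\sum_{Q\in\mathcal B}\ell_Q^{-\alpha}\one_{Q^*},\qquad|g|\le C\Gamma v\le v/2.
\]
The representative $w=v+g$ is lower semicontinuous, and $w\ge v/2$ everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twopoint}]
Let $F=w^p$ and $v=IF$. Equip $\Omega=\{(x,h):0<h<F(x)\}$ with Lebesgue measure, and let $\mathbb E$ denote the average over $e\in\mathbb S^{n-1}$. For $(x,h)\in\Omega$ let $J=J_e(x,h)$ be the component containing $x$ of $\{F>h\}\cap(x+\R e)$. The set $\{F>h\}$ is open and has finite measure, so for each $e$ and almost every $(x,h)$, $J$ is a bounded open segment. Let $x^+$ be its endpoint in the direction $e$. Define a positive measure $\pi$ by
\[
\int\varphi\,d\pi=\mathbb E\int_\Omega\varphi(x^+)\,dx\,dh.
\]
By the symmetry $e\mapsto-e$, we may replace $\varphi(x^+)$ by the mean of $\varphi$ over the two endpoints of $J$.

Step 1. We claim that
\begin{equation}\label{upper}
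\int v\,d\pi\le\frac p{p+1}\int Fv+C\eps.
\end{equation}
Since $F(x^+)\le h$, we have $\int w\,d\pi\le\int_\Omega h^{1/p}=\frac p{p+1}\int Fw$. Also $\int F|g|\lesssim\sum|c_Q|\lesssim\eps$ by \eqref{morrey}. So it suffices to show that $\int|g|\,d\pi\lesssim\eps$, which follows if $\pi(Q^*)\lesssim\ell_Q^\alpha$ for $Q\in\mathcal B$.

Let $x_Q$ be the center of $Q$. If $n\ge2$, we count the directions in which the ray from $x$ meets $Q^*$ and get
\[
\pi(Q^*)\lesssim\int F(x)\big(1+|x-x_Q|/\ell_Q\big)^{1-n}dx\lesssim\ell_Q^\alpha,
\]
by \eqref{morrey} and $\alpha<n-1$. If $n=1$ and $x^+\in Q^*$, then $h\ge F(x^+)\gtrsim\ell_Q^{-p\alpha}$, while $h|J|\le\int_JF\lesssim|J|^\alpha$. As $1-\alpha=p\alpha$, this gives $|J|\lesssim\ell_Q$. Hence $\pi(Q^*)\le\int_{B(x_Q,C\ell_Q)}F\lesssim\ell_Q^\alpha$.

Step 2. For $\beta>0$ let $G_\beta(x)=(|x|^2+\beta^2)^{-\alpha}$. Fix $e$, and let $J=J_e(x,h)$ and $J'=J_e(y,h')$. Identify these segments with intervals of $\R$ by projection on $e$, and call their midpoints $c$ and $c'$. Between the points with coordinates $\xi\in J$ and $\xi'\in J'$ the kernel $G_\beta$ equals $k(\tau)=(\tau^2+b^2)^{-\alpha}$, where $\tau=\xi-\xi'$ and $b^2$ is $\beta^2$ plus the squared distance between the two lines. Put
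\[
D=-(c-c')\fint_J\fint_{J'}k'(\xi-\xi')\,d\xi'\,d\xi.
\]
When the lengths are fixed, $\fint_J\fint_{J'}k$ is a function of $c-c'$. It is a convolution of three even functions that are nonincreasing on $[0,\infty)$, so it has the same property. Therefore $D\ge0$.

The mean of a $C^1$ function $\varphi$ over the two points of $\partial J$ is $\fint_{\partial J}\varphi=\fint_J(\varphi+(\xi-c)\varphi')$. Applying this in each variable gives the identity
\begin{equation}\label{identity}
\fint_{\partial J}\fint_{J'}k+\fint_J\fint_{\partial J'}k=\fint_J\fint_{J'}\big(2k(\tau)+\tau k'(\tau)\big)+D.
\end{equation}
We integrate it over $\Omega\times\Omega$ and average over $e$. Under this integration $x$ is uniformly distributed in $J$, so by Fubini's theorem a mean over $J$ may be replaced by the value at $x$, and likewise for $J'$ and $y$. With $\tau=(x-y)\cdot e$ we have
\[
\mathbb E[\tau k'(\tau)]=-\frac{2\alpha}n\frac{|x-y|^2}{|x-y|^2+\beta^2}G_\beta(x-y)\ge-\frac2{p+1}G_\beta(x-y).
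\]
It follows that
\[
\mathbb E\iint_{\Omega\times\Omega}D\le2\int G_\beta*F\,d\pi-\frac{2p}{p+1}\int F\,(G_\beta*F).
\]
Since $\gamma_{n,s}G_\beta*F$ increases to $v$ as $\beta\to0$, \eqref{upper} yields
\begin{equation}\label{virial}
\limsup_{\beta\to0}\ \mathbb E\iint_{\Omega\times\Omega}D\lesssim\eps.
\end{equation}

Step 3. Fix $(x,h),(y,h')\in\Omega$ with $h,h'\ge Lr^{-p\alpha}$, where $r=|x-y|$ and $L$ is a large constant. Choose $\kappa=\kappa(n)\in(0,1]$ so that $|e\cdot(x-y)|\ge\kappa r$ with probability at least $\frac34$. If $|J|>\kappa r/4$, then $J$ contains a radius of the ball $B=B(x,\kappa r/8)$. By \eqref{morrey}, the probability of this event is at most
\[
2\,\frac{|\{F>h\}\cap B|}{|B|}\lesssim\frac{r^{\alpha-n}}h\le\frac1L.
\]
The same holds for $J'$. So for large $L$, with probability at least $\frac12$ we have $|e\cdot(x-y)|\ge\kappa r$ and $|J|,|J'|\le\kappa r/4$. In that event $c-c'$ and all differences $\xi-\xi'$ have the same sign and are comparable to $r$ in size. Thus $\mathbb ED\gtrsim r^2(r^2+\beta^2)^{-\alpha-1}$. Inserting this in \eqref{virial}, we obtain
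\begin{equation}\label{keyF}
\iint\big(F(x)-Lr^{-p\alpha}\big)_+\big(F(y)-Lr^{-p\alpha}\big)_+\,r^{-2\alpha}\,dx\,dy\lesssim\eps.
\end{equation}

Step 4. Let $(K/2)^p=2L$ and $\phi=w-u$. If $u(x)>Kr^{-\alpha}$, then either $w(x)\ge u(x)/2$, in which case $u(x)^p\lesssim(F(x)-Lr^{-p\alpha})_+$, or $u(x)\le2|\phi(x)|$. The pairs for which the first alternative holds at both points are controlled by \eqref{keyF}. The other pairs contribute at most a constant times
\[
\int|\phi|^pI(u^p)\lesssim\Gamma(u)^p\sqrt\nu\le\eps.\qedhere
\]
\end{proof}

\subsection{Construction of the Bubbles}
\begin{lemma}\label{compact}
There is a positive function $\omega=\omega(\eps)=o(1)$ with the following property. If \eqref{H} holds and $a\in\HH$, then $\|u-\bar U\|_a\le\omega$ for some $\bar U$ that is a bubble or zero.
\end{lemma}

\begin{proof}
We may take $a=a_0$. Let $u_k$ satisfy \eqref{H} with $\eps_k\to0$ and arbitrary $\nu_k$. We show that a subsequence converges in $\|\cdot\|_{a_0}$ to a bubble or to zero.

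Since $\|u_k\|_*\lesssim1$, we have $\int_{|x|>R}u_k^pU_{a_0}\lesssim R^{-\alpha}$, and $I(u_k^p)$ is precompact in $L^1_{\rm loc}$. As $u_k-I(u_k^p)\to0$ in $L^{p+1}$, we may assume that $u_k\to u_\infty$ almost everywhere.

Let $\mu_k$ be the integral of $u_k^p$ over $\{|x|<R,\ u_k>Kr^{-\alpha}\}$. Write $\mu_k^2$ as a double integral. Use \eqref{key} where $|x-y|\ge r$ and \eqref{morrey} where $|x-y|<r$. This gives $\mu_k^2\lesssim R^{2\alpha}\eps_k+r^\alpha\mu_k$, so $\limsup\mu_k\lesssim r^\alpha$. Since $r$ is arbitrary, Vitali's theorem shows that $\|u_k-u_\infty\|_{a_0}\to0$. Consequently $u_\infty=I(u_\infty^p)$.

By Fatou's lemma in \eqref{key},
\[
\min\{u_\infty(x),u_\infty(y)\}\le K|x-y|^{-\alpha}\quad\text{for a.e. }(x,y).
\]
Let $\Sigma$ be the set of points of $\R^n\cup\{\infty\}$ near which $u_\infty/U_{a_0}$ is not essentially bounded. The last inequality shows that $\Sigma$ has at most one finite point. The same argument applies to every M\"obius image of the sequence. Moving a point outside $\Sigma$ to infinity, we see that $\Sigma$ has at most one point. Moving that point to infinity, we obtain a locally bounded solution, and Theorem \ref{liouville} applies.
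\end{proof}

\begin{lemma}\label{centers}
If \eqref{H} holds, there are $a_1,\dots,a_N$ such that
\[
\ip u{Z_i^m}=0,\qquad\max_{i\ne j}q_{ij}=o(1),\qquad\sup_{a\in\HH}\|u-U_{i(a)}\|_a=o(1).
\]
\end{lemma}

\begin{proof}
The function $H(a)=\ip u{U_a}$ is $C^1$ and tends to zero at infinity in $\HH$. Call $b$ a \emph{center} if it is a critical point of $H$ and $\|u-U_b\|_b\le\omega^{1/3}$. Centers lie in the compact set $\{H\ge\cS/2\}$. Let $a_1,\dots,a_N$ be a maximal set of centers with mutual distances at least $1$. For $i\ne j$, \eqref{basic} and \eqref{morrey} give
\[
1\lesssim\tfrac12\|U_i-U_j\|^2=\ip{U_i-U_j}{U_i}\lesssim\|U_i-U_j\|_{a_i}\le\big(1+e^{\alpha d(a_i,a_j)/p}\big)\omega^{1/3}.
\]
Hence $q_{ij}=o(1)$.

We claim that $H(a)\ge\cS/2$ implies $d(a,a_{i(a)})\le D_0$, for a constant $D_0$. Indeed, in that case the function $\bar U$ of Lemma \ref{compact} is a bubble $U_b$ with $d(a,b)\lesssim1$. For $d(b',b)\le1$ we then have $\|u-U_b\|_{b'}\lesssim\omega$, and so
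\[
H(b')=\cS-\tfrac12\|U_{b'}-U_b\|^2+O(\omega).
\]
A maximum point $b'$ of $H$ in this closed ball satisfies $\|U_{b'}-U_b\|^2\lesssim\omega$. It is therefore an interior point, and a center. The claim follows by maximality.

Now fix $R>2D_0$ and $a\in\HH$. If $d(a,a_{i(a)})\le R$, then $\|u-U_{i(a)}\|_a\le e^{\alpha R/p}\omega^{1/3}$. Otherwise $\|U_{i(a)}\|_a\lesssim e^{-\alpha R/p}$. In this case, if $\eps$ is small in terms of $R$, the function $\bar U$ cannot be $U_b$ with $d(a,b)\le R/2$, since then $H(b)\ge\cS/2$ and the claim would give $d(a,a_{i(a)})<R$. So $\|u\|_a\lesssim\omega+e^{-\alpha R/(2p)}$. We conclude by letting first $\eps\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Interaction Integral Estimates}
We now show that the points of Lemma \ref{centers} have the remaining properties. Put $W=\sum_{i\ne j}U_iU_j$ and $\mu=\min\{1,p/2\}$. With $\theta_i=U_i/\sigma$, we have for every $r>1$
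\begin{equation}\label{pointwise}
0\le\sigma^r-\sum_iU_i^r=\sigma^r\sum_i\theta_i(1-\theta_i^{r-1})\le\max\{1,r-1\}\,\sigma^{r-2}W.
\end{equation}

\begin{proof}[Proof of Proposition \ref{bubbles}]
Step 1. Let $A_i=\{x\in B(z_i,t_i):|u-U_i|\le U_i/2\}$. Since $\|u-U_i\|_{a_i}=o(1)$, we have $|A_i|\approx t_i^n$, and $u\approx t_i^{-\alpha}$ on $A_i$. The sets $A_i$ are disjoint, because a common point of $A_i$ and $A_j$ would give $t_i\approx t_j$ and then $q_{ij}\approx1$. Hence
\[
N\lesssim\int u^{p+1}\lesssim\nu,\qquad\sigma\lesssim\sum_iI(u^p\one_{A_i})\le I(u^p).
\]
So $\|\sigma\|_*\lesssim1$, which completes (i). It also follows that
\begin{equation}\label{mass}
\sum_jq(a,a_j)\approx\ip\sigma{U_a}\lesssim1\quad\text{for all }a\in\HH.
\end{equation}

Call a pair $(i,j)$ \emph{separated} if $|z_i-z_j|>\Lambda\max\{t_i,t_j\}$. If $\Lambda$ is a large constant, then for such a pair $A_i\times A_j$ lies in the domain of integration of \eqref{key}, and its contribution is comparable to $q_{ij}$. Thus
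\begin{equation}\label{separated}
\sum_{(i,j)\text{ separated}}q_{ij}\lesssim\eps.
\end{equation}
Condition \eqref{H} and the conclusions of Lemma \ref{centers} are M\"obius invariant. So \eqref{separated} also holds after applying any isometry of $\HH$ to the points $a_i$.

Step 2. Recall that the closure $\overline\HH=\HH\cup\R^n\cup\{\infty\}$ is a closed ball, on which the isometries fixing $a_0$ act as $O(n+1)$. We call these isometries rotations. Fix $i$ and normalize $a_i=a_0$. The set $\{(z,t):|z|>\Lambda\max\{1,t\}\}$ is a neighborhood in $\overline\HH$ of a boundary point. Finitely many rotated copies of it cover a neighborhood of the boundary, and this neighborhood contains every $a_j$ with $j\ne i$ because $q_{ij}=o(1)$. Applying \eqref{separated} once for each of these rotations, we get
\begin{equation}\label{row}
\sum_{j\ne i}q_{ij}\lesssim\eps.
\end{equation}

Step 3. We claim that for every $a\in\HH$,
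\begin{equation}\label{double}
\sum_{i\ne j}q(a,a_i)q(a,a_j)\lesssim\eps,\qquad\int W(\sigma+U_a)^{p-2}U_a\lesssim\eps.
\end{equation}
Normalize $a=a_0$. Choose three rotations that send three different boundary points to $\infty$. There is a constant $R_0$ such that the three preimages of $\{|b|>R_0\}$ are disjoint, where $|\cdot|$ is the Euclidean norm of $\R^{n+1}$. For each pair $(i,j)$, one of these rotations therefore moves both points into $\{|b|\le R_0\}$. By invariance it suffices to sum over the pairs with $|a_i|,|a_j|\le R_0$ and $t_i\le t_j$.

For such a pair put $\ell=t_j+|z_i-z_j|\lesssim1$, so that $q_{ij}\approx(t_it_j)^\alpha\ell^{-2\alpha}$, and put
\[
X_{ij}=q(a,a_i)q(a,a_j)+\int U_iU_j(\sigma+U_a)^{p-2}U_a.
\]
We show that $X_{ij}\lesssim q_{ij}$ always, and that $X_{ij}\lesssim q_{ij}t_j^\alpha$ if the pair is not separated, in which case $\ell\approx t_j$. Since $t_j^\alpha\approx q(a,a_j)$, claim \eqref{double} then follows from \eqref{mass}, \eqref{separated} and \eqref{row}.

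The first term of $X_{ij}$ is comparable to $q_{ij}\ell^{2\alpha}$, as required. For the second we use
\[
U_iU_j\lesssim(t_it_j)^\alpha\sum_{l\in\{i,j\}}|x-z_l|^{-2\alpha}(\ell+|x-z_l|)^{-2\alpha}.
\]
If $p\ge2$, then \eqref{morrey} gives $\int_{B(z,r)}(\sigma+U_a)^{p-2}\lesssim r^{3\alpha}$. Summing over dyadic annuli, the second term is $O((t_it_j)^\alpha\ell^{-\alpha})=O(q_{ij}\ell^\alpha)$. If $p<2$, we first bound $(\sigma+U_a)^{p-2}$ by $U_a^{p-2}$. As $2\alpha<n<2p\alpha$, the second term is at most a constant times
\[
q_{ij}\sum_{l\in\{i,j\}}\int|x-z_l|^{-2\alpha}U_a^{p-1}\lesssim q_{ij}.
\]
For a pair that is not separated we bound $(\sigma+U_a)^{p-2}$ by $U_j^{p-2}$ instead, and obtain
\[
\int U_iU_j^{p-1}\lesssim t_i^\alpha t_j^{2s}\int|x-z_i|^{-2\alpha}(t_j+|x-z_i|)^{-4s}dx\approx t_i^\alpha\approx q_{ij}t_j^\alpha.
\]

Step 4. Since $q(a,a_j)$ is largest for $j=i(a)$, the square of $\sum_{j\ne i(a)}q(a,a_j)$ is at most the first sum in \eqref{double}. Together with \eqref{row}, this proves (ii). Next,
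\begin{equation}\label{Emorrey}
\int EU_a\lesssim\eps^\mu\quad\text{for all }a\in\HH.
\end{equation}
For $p\ge2$ this is immediate from \eqref{pointwise} and \eqref{double}. For $p<2$ we have $E\lesssim W^{p/2}$, because $W\le\sigma^2$, and
\[
\int W^{p/2}U_a\le\Big(\int W(\sigma+U_a)^{p-2}U_a\Big)^{p/2}\Big(\int(\sigma+U_a)^pU_a\Big)^{1-p/2}\lesssim\eps^{p/2}.
\]
The inequality $(\sigma-U_{i(a)})^p\le E+\sum_{j\ne i(a)}U_j^p$ now gives $\|\sigma-U_{i(a)}\|_a=o(1)$, which completes (iii).

For (iv), \eqref{pointwise} and \eqref{double} with $a=a_l$ give
\[
0\le\int\sigma^{p+1}-N\cS\lesssim\sum_l\int W\sigma^{p-2}U_l\lesssim N\eps.
\]
Finally we use Hedberg's argument \cite{He}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By \eqref{Emorrey}, $IE\lesssim r^{2s}\mathcal ME+r^{-\alpha}\eps^\mu$ for every $r>0$. Optimizing in $r$ gives $IE\lesssim\eps^{\mu(1-1/p)}(\mathcal ME)^{1/p}$. Therefore
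\[
\|E\|_{\dot H^{-s}}^2=\int E\,IE\lesssim\eps^{\mu(1-1/p)}\int E^{1+1/p}\lesssim N\zeta(\eps)^2,
\]
where the last step is Lemma \ref{necks} of the Appendix.
\end{proof}

\subsection{Spectral Properties of the Linearized Operator}
We approximate $\phi\mapsto I(V\phi)$ by an operator $T^*T$ for which $TT^*$ is almost block diagonal.

\begin{proof}[Proof of Proposition \ref{linear}]
Let $R$ be a large constant, to be fixed before $\eps_0$, and let $B_i=B(z_i,Rt_i)$. Define integers $k_i$ by $2^{k_i}\le t_i<2^{k_i+1}$. For small $\eps$, balls $B_i$ with the same $k_i$ are disjoint, since otherwise $q_{ij}$ would be bounded below in terms of $R$.

Step 1. Let $\tilde V=p\sum_iU_i^{p-1}\one_{B_i}$. Fix $a$, put $i=i(a)$, and work in $L^{p/(p-1)}(U_a\,dx)$. By Proposition \ref{bubbles}(iii), $V-pU_i^{p-1}$ has norm $o(1)$. By \eqref{morrey}, $U_i^{p-1}\one_{B_i^c}$ has norm $O(R^{-2s})$. The balls containing a given point have different $k_j$, so
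\[
\sum_{j\ne i}U_j^{p-1}\one_{B_j}\le C_R\max_{j\ne i}U_j^{p-1}\le C_R(\sigma-U_i)^{p-1},
\]
and this has norm $C_Ro(1)$. Lemma \ref{FP}(ii), with $f=|V-\tilde V|^{1/(p-1)}$, now shows that for small $\eps$
\begin{equation}\label{VV}
\int|V-\tilde V||\phi\psi|\lesssim R^{-2s}\|\phi\|\|\psi\|.
\end{equation}
The same lemma gives $\int V\phi^2\lesssim\|\phi\|^2$, and hence $\int\tilde V\phi^2\lesssim\|\phi\|^2$.

Step 2. Fix an even $\varphi\in C_c^\infty(\R^n;[0,1])$ equal to $1$ on the unit ball. Let $\Pi_i$ be the Fourier multiplier $\varphi(2^{k_i}\xi/R)$. Define operators from $\dot H^s$ to $L^2$ by
\[
M_i\phi=\sqrt p\,U_i^{(p-1)/2}\phi,\qquad T_i\phi=\one_{B_i}M_i\Pi_i\phi,
\]
and let $T=(T_i)_i:\dot H^s\to(L^2)^N$. By the disjointness above and Plancherel's theorem,
\[
\sum_i\|\one_{B_i}M_i\phi-T_i\phi\|_{L^2}^2\lesssim\sum_{k\in\mathbb Z}2^{-2ks}\int_{|\xi|\ge R2^{-k}}|\hat\phi|^2\lesssim R^{-2s}\|\phi\|^2.
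\]
Together with \eqref{VV} and H\"older's inequality on $B_i^c$, this gives the operator norm bounds
\begin{equation}\label{ops}
\|T\|\lesssim1,\qquad\|I(V\cdot)-T^*T\|\lesssim R^{-s},\qquad\|T_i-M_i\|\lesssim R^{-s}.
\end{equation}

The operator $M_i$ is compact, and $M_i^*M_i\phi=I(pU_i^{p-1}\phi)$. By nondegeneracy, the kernel of $1-M_iM_i^*$ is spanned by the $M_iZ_i^m$. The Fredholm alternative and \eqref{ops} then give, for large $R$ and all $f\in L^2$,
\begin{equation}\label{single}
\|f\|_{L^2}\lesssim\|f-T_iT_i^*f\|_{L^2}+\sum_m|(f,T_iZ_i^m)_{L^2}|.
\end{equation}
The constant does not depend on $i$, by scaling.

Step 3. The kernel of $\Pi_i$ is a rescaled Schwartz function, so
\[
|\Pi_i(x,y)|\le C_Rt_i^{-\alpha}U_i(y)^p\quad\text{for }x\in B_i,\ y\in\R^n.
\]
This has two consequences. First, $T_i^*f=I\Pi_i(\sqrt p\,U_i^{(p-1)/2}\one_{B_i}f)$ satisfies $|T_i^*f|\le C_R\|f\|_{L^2}U_i$. Second, if $|\phi|\le U_j$, then $|\Pi_i\phi|\le C_Rt_i^{-\alpha}q_{ij}$ on $B_i$, and so $\|T_i\phi\|_{L^2}\le C_Rq_{ij}$. Hence
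\begin{equation}\label{offdiag}
\|T_iT_j^*\|+\|T_iZ_j^m\|_{L^2}\le C_Rq_{ij}.
\end{equation}
By \eqref{row} and Schur's test, the matrix $(q_{ij}\one_{i\ne j})$ has norm $O(\eps)$ on $\ell^2$. Since $|\ip{Z_i^m}{Z_j^{m'}}|\lesssim q_{ij}$, it also follows that $\sum_{i,m}\ip\psi{Z_i^m}^2\lesssim\|\psi\|^2$ for all $\psi$.

Step 4. Put $\psi=\phi-T^*T\phi$ and $f_i=T_i\phi$. Then
\begin{align*}
f_i-T_iT_i^*f_i&=T_i\psi+\sum_{j\ne i}T_iT_j^*f_j,\\
(f_i,T_iZ_i^m)_{L^2}&=\ip\phi{Z_i^m}-\ip\psi{Z_i^m}-\sum_{j\ne i}(f_j,T_jZ_i^m)_{L^2}.
\end{align*}
Insert these in \eqref{single}, square, and sum over $i$. By Step 3,
\[
\|T\phi\|^2\lesssim\|\psi\|^2+\sum_{i,m}\ip\phi{Z_i^m}^2+C_R\eps^2\|T\phi\|^2,
\]
and the last term can be absorbed. By \eqref{ops}, $\|\phi\|\lesssim\|\psi\|+\|T\phi\|$ and $\|\psi\|\le\|\phi-I(V\phi)\|+CR^{-s}\|\phi\|$. The proposition follows when $R$ is large.
\end{proof}

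\section{Optimality of the Estimate}
Theorem \ref{sharp} rests on the next two propositions.

\begin{proposition}\label{tower}
Let $N\ge2$, $0<\eps\le\eps_1(n,s)$ and $\eps_i=\eps\min\{i,N-i\}/N$. There are $\tau_1<\dots<\tau_N$ and a positive $u\in\dot H^s$ such that, with $U_i=U_{(0,e^{\tau_i})}$,
\begin{gather*}
e^{-\alpha(\tau_{i+1}-\tau_i)}\approx\eps_i\quad(1\le i<N),\qquad u=(1+o(1))\sum_iU_i\quad\text{a.e.},\\
\|u\|^2\le(1+o(1))N\cS,\qquad\Gamma(u)\lesssim\eps/\sqrt N.
\end{gather*}
\end{proposition}

\begin{proposition}\label{far}
For this $u$ and every finite sum of bubbles $\tilde\sigma$,
\[
\sqrt N\,\zeta(\eps)\lesssim\|u-\tilde\sigma\|+\Gamma(u).
\]
\end{proposition}

Both proofs use the following remark. If $\chi\in C_c^\infty(\R^n)$ is fixed and $\chi_\tau=e^{-\alpha\tau}\chi(e^{-\tau}\cdot)$, then $|(-\Delta)^s\chi|\lesssim U_{a_0}^p$, and so
\begin{equation}\label{dilates}
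|\ip{\chi_\tau}{\chi_{\tau'}}|\lesssim e^{-\alpha|\tau-\tau'|}.
\end{equation}

\subsection{Existence of Bubble Towers}
For radial functions $u(x)=|x|^{-\alpha}w(\log|x|)$, the map $u\mapsto I(u^p)$ becomes $w\mapsto\cK*w^p$, where
\[
\cK(\tau)=\gamma_{n,s}\int_{\mathbb S^{n-1}}(2\cosh\tau-2\omega_1)^{-\alpha}\,d\omega.
\]
The kernel $\cK$ is even, and it is smooth and decreasing on $(0,\infty)$. Both $e^{\alpha\tau}\cK(\tau)$ and $-e^{\alpha\tau}\cK'(\tau)$ have positive limits at $+\infty$. With $\vartheta=\min\{2s,\frac12\}$,
\begin{equation}\label{kernel}
\cK(\tau)+|\tau\cK'(\tau)|\lesssim|\tau|^{\vartheta-1}\quad\text{for }|\tau|\le1.
\end{equation}
The bubble $U_{a_0}$ becomes $\Theta(\tau)=c_{n,s}(2\cosh\tau)^{-\alpha}$. Since $\Theta(\tau')\le e^{\alpha|\tau-\tau'|}\Theta(\tau)$ and $\cK e^{\alpha|\cdot|}\in L^1+L^\infty$,
\begin{equation}\label{conv}
|\cK*(\Theta f)|\lesssim(\|f\|_{L^1}+\|f\|_{L^\infty})\Theta.
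\end{equation}

Let $X$ be the space of continuous $\phi$ with $\|\phi\|_X=\sup|\phi|/\Theta<\infty$. The map
\[
\tau\longmapsto\cK(\tau-\cdot)\Theta^p/\Theta(\tau)\in L^1(\R)
\]
extends continuously to $[-\infty,\infty]$. So $f\mapsto\cK*(\Theta^pf)$ is compact from $L^\infty$ to $X$, and it sends bounded a.e.\ convergent sequences to convergent ones. In particular $A\phi=\cK*(p\Theta^{p-1}\phi)$ is compact on $X$. By nondegeneracy the kernel of $1-A$ is $\R\Theta'$. Its range thus has codimension one, and by the symmetry of $\cK$ it equals $\{f:\int f(\Theta^p)'=0\}$. Fix $Y\in C_c^\infty(-1,1)$ with $\int Y'\Theta^p=1$. Then $(\phi,c)\mapsto\phi-A\phi-cY$ has a bounded right inverse $\mathcal R:X\to X\times\R$.

\begin{lemma}\label{gluing}
Let $\tau_1<\dots<\tau_N$ have gaps $L_i=\tau_{i+1}-\tau_i\ge L\ge L_0(n,s)$. There are $\phi_i\in X$ and $c_i\in\R$, depending continuously on the $\tau_j$, such that $w=\sum_i(\Theta+\phi_i)(\cdot-\tau_i)$ is positive and solves
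\begin{equation}\label{towereq}
w=\cK*w^p+\sum_ic_iY(\cdot-\tau_i).
\end{equation}
As $L\to\infty$ we have $\max_i\|\phi_i\|_X\to0$ and $\limsup N^{-1}\int w^{p+1}\le\int\Theta^{p+1}$, uniformly in $N$.
\end{lemma}

\begin{proof}
Let $\Omega_i$ be the interval of points closer to $\tau_i$ than to the other $\tau_j$. We solve the system
\[
(\phi_i,c_i)=\mathcal R(\cK*G_i),\qquad G_i=(\one_{\Omega_i}w^p)(\cdot+\tau_i)-\Theta^p-p\Theta^{p-1}\phi_i.
\]
It implies $\Theta+\phi_i=\cK*[(\one_{\Omega_i}w^p)(\cdot+\tau_i)]+c_iY$. Translating and summing over $i$ gives \eqref{towereq}.

Put $\beta(\tau)=\min\{1,e^{\alpha(2|\tau|-L)}\}$. On $\Omega_i-\tau_i$ we have $\sum_{j\ne i}\Theta(\cdot+\tau_i-\tau_j)\lesssim\beta\Theta$, and outside this interval $\beta=1$. So on the ball $\max_j\|\phi_j\|_X\le\eta\le\frac12$,
\[
|G_i|\lesssim(\eta^2+\beta)\Theta^p,\qquad|G_i(\phi)-G_i(\tilde\phi)|\lesssim(\eta+\beta)\Theta^p\max_j\|\phi_j-\tilde\phi_j\|_X.
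\]
As $L\to\infty$, $\beta\Theta^{p-1}\to0$ in $L^1\cap L^\infty$. By \eqref{conv}, for any small $\eta$ and all $L$ large in terms of $\eta$, the system defines a contraction of this ball. For fixed $(\phi_j)$, the function $\cK*G_i\in X$ depends continuously on the $\tau_j$, by the convergence property noted above. Hence so does the fixed point. The last claim follows from $w(\cdot+\tau_i)\le(1+\eta+C\beta)\Theta$ on $\Omega_i-\tau_i$.
\end{proof}

\subsection{Choice of the Neck Sizes}
\begin{proof}[Proof of Proposition \ref{tower}]
Let $w$ be as in Lemma \ref{gluing}. By \eqref{kernel}, $\|\cK(\cdot+h)-\cK\|_{L^1}\lesssim|h|^\vartheta$, so convolution with $\cK$ raises H\"older--Zygmund exponents by $\vartheta$. Bootstrapping in \eqref{towereq} shows that $w$ has a bounded continuous derivative. Put
\[
\hat c_j=c_j\int Y'(\cdot-\tau_j)w^p,\qquad H_i=-\sum_{j\le i}\hat c_j,\qquad H_0=0.
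\]
For large $L$ we have $|\hat c_j|\approx|c_j|$.

Let $\tau_*=(\tau_i+\tau_{i+1})/2$. Differentiate \eqref{towereq}, multiply by $w^p$, and integrate over $(-\infty,\tau_*)$. Since $\cK'$ is odd, we obtain the Pohozaev identity
\begin{equation}\label{poho}
H_i=\iint_{\tau<\tau_*<\tau'}|\cK'(\tau-\tau')|\,w(\tau)^pw(\tau')^p\,d\tau\,d\tau'-\frac{w(\tau_*)^{p+1}}{p+1}.
\end{equation}
To justify the cancellation, replace $\cK$ by $\min\{\cK,M\}$ in the convolution and let $M\to\infty$. Letting $\tau_*\to\infty$ in the same computation gives $H_N=0$.

We have $w\approx\Theta(\cdot-\tau_j)$ on $\Omega_j$, and $p>1$. Therefore
\[
\int_{-\infty}^{\tau_*}e^{\alpha\tau}w^p\lesssim e^{\alpha\tau_i},\qquad\int_{\tau_*}^\infty e^{-\alpha\tau}w^p\lesssim e^{-\alpha\tau_{i+1}}.
\]
So the region $\tau'-\tau\ge1$ contributes $O(e^{-\alpha L_i})$ to \eqref{poho}. The unit square centered at $(\tau_i,\tau_{i+1})$ gives a lower bound of the same order. By \eqref{kernel} the region $\tau'-\tau<1$ contributes $O(e^{-p\alpha L_i})$, and the last term is $O(e^{-(p+1)\alpha L_i/2})$. Hence there is $C_0=C_0(n,s)$ such that, for large $L$,
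\[
C_0^{-1}e^{-\alpha L_i}\le H_i\le C_0e^{-\alpha L_i},\qquad1\le i<N.
\]

Fix $\tau_1=0$ and let $(e^{-\alpha L_i})_{i<N}$ range over the box $\prod_i[\eps_i/C_0,C_0\eps_i]$. All gaps are large if $\eps$ is small. The continuous function $H_i-\eps_i$ is nonpositive on the lower $i$th face and nonnegative on the upper one. By the Poincar\'e--Miranda theorem, there is a point of the box where $H_i=\eps_i$ for all $i$. At that point
\[
|c_i|\lesssim|H_i-H_{i-1}|\le\eps/N,\qquad1\le i\le N.
\]
Let $u=|x|^{-\alpha}w(\log|x|)$ and $\chi=|x|^{-\alpha}Y(\log|x|)$. Then $u\in L^{p+1}$ and $u=I(u^p)+\sum_ic_i\chi_{\tau_i}$, so $u\in\dot H^s$. By \eqref{dilates}, $\Gamma(u)^2\lesssim\sum c_i^2\lesssim\eps^2/N$. The energy bound follows from Lemma \ref{gluing} and $\|u\|^2\le\int u^{p+1}+\Gamma(u)\|u\|$.
\end{proof}

\subsection{Distance from Sums of Bubbles}
\begin{proof}[Proof of Proposition \ref{far}]
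Let $\tilde\sigma=\sum_j\tilde U_j$, $\tilde E=\tilde\sigma^p-\sum_j\tilde U_j^p\ge0$ and $\phi=u-\tilde\sigma$. Fix a nonzero $\chi\ge0$ in $C_c^\infty(\{1<|x|<2\})$. For $m\in\mathbb Z$ let $\mathcal A_m=\{e^m/4<|x|<4e^m\}$ and
\[
d_m=\|\phi\|_{L^{p+1}(\mathcal A_m)},\qquad e_m=\int\tilde E\chi_m,\qquad x_m=\min\{1,d_m+e_m\}.
\]

Step 1. We claim that
\begin{equation}\label{squares}
\sum_mx_m^2\lesssim\|\phi\|^2+\Gamma(u)^2.
\end{equation}
If each $f_m$ is supported in $\mathcal A_m$, then
\[
\Big|\int f_m\,If_l\Big|\lesssim e^{-\alpha|m-l|}\|f_m\|_{L^{1+1/p}}\|f_l\|_{L^{1+1/p}}.
\]
This follows from the HLS inequality if $|m-l|\le3$, and from H\"older's inequality otherwise. By duality, $\sum d_m^2\lesssim\|\phi\|^2$. Next let $f=(-\Delta)^su-u^p$. Then
\[
\tilde E=\tilde\sigma^p-u^p+(-\Delta)^s\phi-f,\qquad\tilde\sigma^p-u^p\le Cu^{p-1}|\phi|+C|\phi|^p.
\]
Thus $e_m\le\ip\psi{\chi_m}+Cd_m^p$, where $\psi=CI(u^{p-1}|\phi|)+\phi-If$. Lemma \ref{FP} gives $\|\psi\|\lesssim\|\phi\|+\Gamma(u)$, and \eqref{dilates} gives $\sum\ip\psi{\chi_m}^2\lesssim\|\psi\|^2$. This proves \eqref{squares}.

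Step 2. Let $m_i$ be an integer nearest to $\tau_i$. We claim that there is a constant $c_0>0$ such that $x_{m_i}\le c_0$ implies $\tilde U_j\approx U_i$ on $\R^n$ for some $j$. After a dilation we may take $m_i=0$, so that $u\approx1$ on $\mathcal A_0$. Write $\tilde U_j=U_{\tilde a_j}$. By \eqref{basic} it suffices to reach a contradiction from $q(\tilde a_j,a_0)\le c_1$ for all $j$, where $c_1$ is a small constant.

Suppose that some $\tilde a_j=(z,t)$ has $t\le1$ and $\frac12\le|z|\le3$. Then $t^\alpha\lesssim c_1$, and
\[
d_0\ge\|\tilde U_j\|_{L^{p+1}(B(z,t))}-\|u\|_{L^{p+1}(B(z,t))}\gtrsim1.
\]
If there is no such $j$, then $\tilde U_j\lesssim q(\tilde a_j,a_0)\le c_1$ on the support of $\chi$ for all $j$. Hence $e_0\ge\int(\tilde\sigma^p-Cc_1^{p-1}\tilde\sigma)\chi\gtrsim1$, provided that $c_1$ and $d_0$ are small. Both cases contradict $x_0\le c_0$.

Step 3. We show that
\begin{equation}\label{oneneck}
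\sum_{m_i\le m\le m_{i+1}}x_m^2\gtrsim\zeta(\eps_i)^2.
\end{equation}
We may assume that $x_{m_i},x_{m_{i+1}}\le c_0$. By Step 2 there are $\tilde U_j\approx U_i$ and $\tilde U_l\approx U_{i+1}$, and $j\ne l$ because $\eps_i$ is small. Then
\[
\tilde E\ge(\tilde U_j+\tilde U_l)^p-\tilde U_j^p-\tilde U_l^p\gtrsim\max\{U_i,U_{i+1}\}^{p-2}U_iU_{i+1}.
\]
For $m_i\le m\le m_{i+1}$ this gives
\[
e_m\gtrsim\eps_i\max\big\{e^{-\alpha(m-\tau_i)},e^{-\alpha(\tau_{i+1}-m)}\big\}^{p-2}.
\]
If $p>2$, we take $m=m_i$ and get $e_m\gtrsim\eps_i$. If $p<2$, we take $m$ in the middle and get $e_m\gtrsim\eps_i^{p/2}$. If $p=2$, then $e_m\gtrsim\eps_i$ for all these $m$, whose number is comparable to $|\log\eps_i|$. This proves \eqref{oneneck}.

Finally $\zeta(\eps_i)\ge(\eps_i/\eps)\zeta(\eps)$, so $\sum_i\zeta(\eps_i)^2\gtrsim N\zeta(\eps)^2$. We sum \eqref{oneneck} over $i$ and use \eqref{squares}.
\end{proof}

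\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{sharp}]
Take $N=\max\{2,\lfloor\nu/2\rfloor\}$ and $\eps=c_*\min\{1,\sqrt\nu\,\Gamma_0\}$, with a small constant $c_*$. The function $u$ of Proposition \ref{tower} satisfies \eqref{hyp} and $\Gamma(u)\le\Gamma_0$. By Proposition \ref{far},
\begin{equation}\label{lower}
\|u-\tilde\sigma\|\ge c\sqrt N\,\zeta(\eps)-C\eps/\sqrt N.
\end{equation}
The last term is at most half of the preceding one if $p\le2$ and $c_*$ is small, or if $\nu\ge\nu_0(n,s)$. As $\zeta(\eps)\ge c_*\zeta(\sqrt\nu\,\Gamma_0)$, the theorem follows in these cases.

If $p>2$ and $\nu<\nu_0$, take $u=(1+\eps)U_{a_0}$ instead. Then $\Gamma(u)\le C\eps\le\Gamma_0$ for small $c_*$. Every sum of bubbles has $\|\tilde\sigma\|^2\in\{0,\cS\}\cup[2\cS,\infty)$, so $\|u-\tilde\sigma\|\gtrsim\eps$.
\end{proof}

\begin{proof}[Proof of the optimality in Corollary \ref{local}]
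Fix $N=\nu\ge\nu_0$ and let $\eps\to0$ in Proposition \ref{tower}. Then
\[
\Big\|u-\sum_iU_i\Big\|\lesssim\Gamma(u)+\Big\|u^p-\sum_iU_i^p\Big\|_{L^{1+1/p}}\to0,
\]
and all $q_{ij}$ with $i\ne j$ tend to zero. So the hypothesis of Theorem \ref{known} is eventually met for any $\delta>0$. By \eqref{lower},
\[
C(n,s,\nu)\gtrsim\lim_{\eps\to0}\frac{\sqrt\nu\,\zeta(\eps)}{\zeta(\eps/\sqrt\nu)}.
\]
The limit is $\nu$ if $n\le6s$ and $\nu^{(p+2)/4}$ if $n>6s$.
\end{proof}

\appendix
\section{Counting Necks}
It remains to prove the integral estimate used for Proposition \ref{bubbles}(iv). The counting argument is of the kind used for net-trees in computational geometry \cite{HM}.

\begin{lemma}\label{necks}
Let $a_1,\dots,a_N\in\HH$ be distinct and $0<\eps\le1$. Suppose that
\[
\sum_jq(a,a_j)\lesssim1,\qquad\sum_{j\ne l}q(a,a_j)q(a,a_l)\lesssim\eps\qquad\text{for all }a\in\HH.
\]
Then $\int E^{1+1/p}\lesssim N\eps^{\mu(1+1/p)}$ with $\mu=\min\{1,p/2\}$ if $p\ne2$. If $p=2$, the same holds with an additional factor $1+|\log\eps|$.
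\end{lemma}

\begin{proof}
In this proof, distances are Euclidean distances in $\R^{n+1}$. Let $P_k=\{1,\dots,N\}$ for very negative $k$. Inductively, let $P_k$ be a maximal subset of $P_{k-1}$ for which the points $a_i$ have mutual distances at least $2^k$. Then every $a_j$ is at distance less than $2^{k+1}$ from some $a_i$ with $i\in P_k$. Call $(i,k)$ \emph{admissible} if $i\in P_k$ and $t_i<2^{k+2}$. For admissible $(i,k)$ put
\[
y_j=\frac{2^{k\alpha}t_j^\alpha}{\max\{2^k,|a_i-a_j|\}^{2\alpha}}\approx q\big((z_i,2^k),a_j\big),\qquad y=\sum_jy_j,\qquad e(i,k)=y^{p-2}\sum_{j\ne l}y_jy_l.
\]
By hypothesis, $y\lesssim1$ and $\sum_{j\ne l}y_jy_l\lesssim\eps$.

Step 1. Let $r_j(x)=|(x,0)-a_j|$, so that $U_j=c_{n,s}t_j^\alpha r_j^{-2\alpha}$. Given $x$, choose $k$ with $2^k\le\min_jr_j(x)<2^{k+1}$, and then $i\in P_k$ with $r_i(x)<2^{k+2}$. The pair $(i,k)$ is admissible, and $r_j(x)\approx\max\{2^k,|a_i-a_j|\}$ for every $j$. Thus $U_j(x)\approx2^{-k\alpha}y_j$, and \eqref{pointwise} gives $E(x)\lesssim2^{-kp\alpha}e(i,k)$. The points $x$ that lead to a given pair form a set of measure $O(2^{kn})$. Hence
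\[
\int E^{1+1/p}\lesssim\sum_{(i,k)\text{ admissible}}e(i,k)^{1+1/p}.
\]

Step 2. For each $i$ the admissible $k$ form an interval of integers. Cut it between $k$ and $k+1$ whenever $2^k<|a_i-a_j|\le2^{k+1}$ for some $j$. We call the resulting pieces necks, and claim that there are $O(N)$ of them in total.

For a cut at $(i,k)$, choose $j'\in P_{k-1}$ with $|a_j-a_{j'}|<2^k$. Then $j'\ne i$ and $|a_i-a_{j'}|<2^{k+2}$. So $i$ and $j'$ both lie in $P_{k-1}$, but they do not both lie in $P_{k+2}$. Charge the cut to an index $l\in\{i,j'\}$ in $P_{k-1}\setminus P_{k+2}$. A given $l$ is charged for at most three values of $k$. For each of them, only boundedly many $i\in P_k$ satisfy $|a_i-a_l|<2^{k+2}$. This proves the claim.

Step 3. On a neck, the set of $j$ with $|a_i-a_j|\le2^k$ does not depend on $k$. For these inner indices $y_j$ is proportional to $2^{-k\alpha}$, and for the outer ones it is proportional to $2^{k\alpha}$. Let $y_-$ and $y_+$ be the sums of the $y_j$ over the inner and the outer indices. Then
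\[
\sum_{j\ne l}y_jy_l=w_-+2b+w_+,
\]
where $w_\pm\lesssim\eps$ is proportional to $2^{\pm2k\alpha}$, and $b=y_-y_+\lesssim\eps$ is constant on the neck.

We have $y^{p-2}w_\pm\lesssim w_\pm^\mu$, using $y\lesssim1$ if $p\ge2$ and $w_\pm\le y^2$ if $p<2$. These terms contribute geometric series with sum $O(\eps^{\mu(1+1/p)})$. It remains to bound $\sum_k(by^{p-2})^{1+1/p}$ when $b>0$.

If $p>2$, this sum is $O(b^{1+1/p})$, because $y_\pm$ are bounded geometric sequences. If $p<2$, then $y\ge\sqrt b\,2^{\alpha|k-k_0|}$ for some $k_0\in\R$, and the sum is $O(b^{(p/2)(1+1/p)})$. If $p=2$, then $b\lesssim y_+\lesssim1$ shows that the neck has $O(1+|\log b|)$ elements, and the sum is $O(\eps^{3/2}(1+|\log\eps|))$. Adding over the $O(N)$ necks proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADGW} W. Ao, A. DelaTorre, M. Gonz\'alez and J. Wei, A gluing approach for the fractional Yamabe problem with isolated singularities, \emph{J. Reine Angew. Math.} 763 (2020), 25--78.
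\bibitem{Ar} S. Aryan, Stability of Hardy Littlewood Sobolev inequality under bubbling, \emph{Calc. Var. Partial Differential Equations} 62 (2023), Paper No. 223.
\bibitem{Br} F. Brock, Continuous Steiner-symmetrization, \emph{Math. Nachr.} 172 (1995), 25--48.
\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, \emph{Invent. Math.} 218 (2019), 889--977.
\bibitem{CKW} H. Chen, S. Kim and J. Wei, Sharp quantitative stability estimates for critical points of fractional Sobolev inequalities, arXiv:2408.07775.
\bibitem{CLT} L. Chen, G. Lu and H. Tang, Stability for critical points of the Hardy--Littlewood--Sobolev inequality and a dual stability framework, arXiv:2605.19288.
\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, \emph{Comm. Pure Appl. Math.} 59 (2006), 330--343.
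\bibitem{CFM} G. Ciraolo, A. Figalli and F. Maggi, A quantitative analysis of metrics on $\R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows, \emph{Int. Math. Res. Not.} (2018), 6780--6797.
\bibitem{DK} N. De Nitti and T. K\"onig, Stability with explicit constants of the critical points of the fractional Sobolev inequality and applications to fast diffusion, \emph{J. Funct. Anal.} 285 (2023), 110093.
\bibitem{DPGW} A. DelaTorre, M. del Pino, M. Gonz\'alez and J. Wei, Delaunay-type singular solutions for the fractional Yamabe problem, \emph{Math. Ann.} 369 (2017), 597--626.
\bibitem{DSW} B. Deng, L. Sun and J. Wei, Sharp quantitative estimates of Struwe's decomposition, \emph{Duke Math. J.} 174 (2025), 159--228.
\bibitem{Fe} C. Fefferman, The uncertainty principle, \emph{Bull. Amer. Math. Soc.} 9 (1983), 129--206.
\bibitem{FG} A. Figalli and F. Glaudo, On the sharp stability of critical points of the Sobolev inequality, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 201--258.
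\bibitem{Ge} P. G\'erard, Description du d\'efaut de compacit\'e de l'injection de Sobolev, \emph{ESAIM Control Optim. Calc. Var.} 3 (1998), 213--233.
\bibitem{HM} S. Har-Peled and M. Mendel, Fast construction of nets in low-dimensional metrics and their applications, \emph{SIAM J. Comput.} 35 (2006), 1148--1184.
\bibitem{He} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.
\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, \emph{J. Eur. Math. Soc.} 6 (2004), 153--180.
\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.
\bibitem{Me} Y. Meyer, \emph{Wavelets and Operators}, Cambridge University Press, 1992.
\bibitem{St} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, \emph{Math. Z.} 187 (1984), 511--517.
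\bibitem{Ya} H. Yang, Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities, arXiv:2611.09440.
\end{thebibliography}

\end{document}
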